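# Locating the strong-disorder crossover in the fracture of fuse networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the range of disorder in which percolation governs the failure of the two-dimensional fuse network. The thresholds are $\exp(\beta u)$ with $u$ uniform, and $w(L)$ is the width of the percolation critical window at size $L$. For $\beta\gg \ln L/w(L)$, we prove that a single bottleneck bond sets the strength, and that the largest fracture is lighter than the critical percolation cluster by a power of $L$. Our main result concerns the other side of the crossover. When $L$ exceeds the percolation correlation length $\xi$ at distance $1/\beta$ from threshold, the strength exceeds the bottleneck value by at least $(L/\xi)^{1/2}$, up to a loss whose geometric mean over $\ln\beta$ is polylogarithmic in $L$. The crossover therefore lies at $\beta^*=L^{o(1)}/w(L)$. Its exponent is $1/\nu$, which equals $3/4$ for the accepted value $\nu=4/3$.

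---

The failure of a brittle solid results from a competition between disorder, which scatters the damage, and stress concentration, which localizes it. The random fuse network is the standard model of this competition [1,2]. Roux *et al.* [3] showed that at infinite disorder its rupture is a disguised percolation process. Simulating this limit, Moreira *et al.* [4] found a largest fracture of dimension $1.86\pm0.01$, slightly below the percolation value $91/48$. They also found that the limit is reached only when the disorder exceeds $\beta^*\sim L^\eta$, with $\eta=0.9\pm0.1$, which they reported as a new exponent. Shekhawat, Zapperi and Sethna [5] argued that the percolation limit is unstable at any finite disorder, and their fits correspond to $1/\eta=1.56\pm0.30$. For optimal paths, scaling arguments tie the analogous crossover to the percolation exponent $\nu$ [6]. That is a static problem, whereas the currents in a fuse network depend on the whole history of the damage. To our knowledge, neither the deficit in dimension nor the location of the crossover has been proved.

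In this Letter we prove both for the full electrical model. We first treat strong disorder, and show that cavities remove a power of $L$ from the mass of the largest fracture. We then locate the crossover by means of the peak current. The main step is to show that the percolation prediction fails once the sample outgrows the correlation length. No simulations are used.

We begin with the model. The sites of the tilted square lattice are the points of $\mathbb Z^2$ with even coordinate sum, and the other points are dual sites. The diagonals of each unit cell are thus one bond and one dual bond. Every bond $e$ has unit resistance, an independent label $u_e$ uniform in $(-\frac12,\frac12)$, and a threshold $\tau_e=\exp(\beta u_e)$. This is the distribution of Ref. [4], with $\beta$ rescaled by $2\ln 10$. The sample consists of the $L^2$ bonds in $[0,L]^2$, with bus bars at the bottom and top and free lateral sides.

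Let $\theta_t$ be the current distribution after $t$ bonds have burnt, normalized to unit total current. The next bond burns at total current $I_t=\min_e\tau_e/|\theta_t(e)|$, so that

$$I_t\,|\theta_t(e)|\le\tau_e\quad\text{for all }e,\tag{1}$$

with equality for the bond that burns. The process ends when the burnt bonds contain a *cut*, meaning a dual path from the left side to the right. The *largest fracture* is the cluster of burnt dual bonds containing this cut, and $M_f$ is its number of bonds. The *strength* is $I_c=\max_t I_t$.

An electrical current has no cycles, so it is a mixture of paths. That is, there is a random self-avoiding path $\gamma$ between the bus bars with

$$\Pr(e\in\gamma)=|\theta_t(e)|.\tag{2}$$

Let $u^*$ be the minimum, over cuts, of the largest label in the cut. It is also the maximum, over paths between the bars, of the smallest label on the path. Percolation predicts the strength $\tau^*=\exp(\beta u^*)$. Some bond of the best path must burn, and all the current crosses the best cut, so

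$$\tau^*\le I_c\le L^2\tau^*.\tag{3}$$

We need some notation from near-critical percolation. The set $\omega_\varepsilon=\{e:u_e>-\varepsilon\}$ has density $\frac12+\varepsilon$. A *dual path of* $\omega_\varepsilon$ is one that crosses no bond of $\omega_\varepsilon$. Let $\pi_1(n)$ and $\pi_4(n)$ be the critical one-arm and alternating four-arm probabilities, and put

$$w(n)=\frac1{n^2\pi_4(n)},\qquad \xi_\beta=\min\{n:\ w(n)\le1/\beta\}.$$

These are the critical window and the correlation length. We write $A(z,n)$ for the square annulus of radii $n$ and $2n$ around $z$, and $\ell=\ln L$. Constants $c,C>0$ are independent of $L,\beta,n$. Besides the Harris and BK inequalities and the bound $\pi_1(n)\ge cn^{-1/2}$ [7], we use four known facts [8–10].

**(i)** For $r\le n$, one has $c(n/r)^c\le w(r)/w(n)\le C(n/r)^C$.

**(ii)** Fix $K$ and a shape of rectangle, and let $|\varepsilon|\le Kw(n)$ with $n$ large. Primal and dual crossing probabilities at scale $n$ are bounded away from $0$ and $1$. One-arm probabilities are comparable to $\pi_1(n)$. The number of bonds pivotal for a crossing has second moment at most $Cw(n)^{-2}$. (This is the critical estimate of Ref. [10], which extends to the window because arm probabilities are stable there [8,9].) By Russo's formula, crossing probabilities have $\varepsilon$-derivative at most $C/w(n)$ in absolute value.

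**(iii)** If $\varepsilon\ge w(r)$, a dual path of $\omega_\varepsilon$ crosses $A(z,n)$ with probability at most $C\exp(-cn/r)$. The same holds for paths of $\omega_{-\varepsilon}$. In particular, $u^*/w(L)$ is bounded in probability.

**(iv)** Resample each bond of a critical configuration with probability $s$. The covariance of the crossing events of a rectangle of size $n$, before and after resampling, tends to zero if $n\to\infty$ and $s/w(n)\to\infty$ [10].

We first consider strong disorder. A critical spanning cluster has mass of order $L^2\pi_1(L)$ [11], so the following statement says that the largest fracture has a strictly smaller dimension.

**Theorem 1.** *There is $\delta>0$ such that, if $\beta w(L)/\ell\to\infty$, then $M_f\le L^{2-\delta}\pi_1(L)$ with probability tending to one.*

*Proof.* Put $\Delta=3\ell/\beta=o(w(L))$. By (1)–(3), every burnt bond has label at most $u^*+\Delta$. Moreover, a bond $e$ cannot burn if it is surrounded by a dual circuit whose labels are all below $u_e-\Delta$. Indeed, by (2) some bond of the circuit carries at least $|\theta_t(e)|/L^2$, while its threshold is below $\tau_e/L^3$. This would violate (1).

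Take a dual site $x$ farther than $L^{1/4}$ from the boundary, and consider the $m\ge c\ell$ scales $s=4^is_0\le L^{1/4}/4$, where $s_0$ is a large constant. For a constant $B$, call $s$ *blocked* if no dual path with labels at most $-Bw(s)$ crosses $A(x,s)$. Call it *sealed* if $A(x,2s)$ contains a dual circuit around $x$ with labels at most $-2Bw(s)$. All these events are independent.

If a scale is both blocked and sealed, $x$ is not in the largest fracture. A burnt path from $x$ across $A(x,s)$ would contain a label above $-Bw(s)$, and the circuit prevents such a bond from burning.

By (i) and (iii), we can fix $B$ so that each scale fails to be blocked with an arbitrarily small probability $p_0$. We choose it so that $2^mp_0^{m/2}\le1/L$. At least half the scales are then blocked, except with probability $1/L$. By (ii), each scale is sealed with probability at least some $p_1>0$.

On the event $u^*\le Kw(L)$, a site of the largest fracture is joined to distance $L/2$ by a dual path with labels at most $(K+1)w(L)$. This arm event has probability at most $C_K\pi_1(L)$. Condition on all labels outside the annuli $A(x,2s)$. The arm event is decreasing in the remaining labels, and the event that no blocked scale is sealed is increasing. Harris' inequality gives

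$$\Pr\big(x\in\text{largest fracture},\ u^*\le Kw(L)\big)\le L^{-1}+C_K(1-p_1)^{m/2}\pi_1(L).$$

Sum over $x$, and add $CL^{5/4}$ for the boundary layer. The expectation of $M_f$ on this event is at most $C_KL^{2-2\delta}\pi_1(L)$, with $\delta>0$ independent of $K$. Apply Markov's inequality and then let $K\to\infty$. ∎

With $\Delta=0$, the same proof covers the geometric model used at extreme disorder in Ref. [4]. It confirms the explanation proposed there, that cavities form at all scales. Trapping is observed numerically to have a similar effect on invasion percolation [12].

We now turn to the crossover. Let $\mathcal I_L$ be the interval of $\beta$ on which $\beta\ge\ell^2$ and $\xi_\beta\le L/\ell^2$.

**Theorem 2.** *(a) If $\beta w(L)/\ell\to\infty$, then $I_c/\tau^*\to1$ in probability.*

*(b) For large $L$ there is a deterministic function $D_L\ge1$ on $\mathcal I_L$ with*

$$\int_{\mathcal I_L}\ln D_L(\beta)\,\frac{d\beta}{\beta}\le C\ell\ln\ell,\tag{4}$$

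*such that for every $\beta\in\mathcal I_L$, with probability at least $1-C/L$,*

$$\frac{I_c}{\tau^*}\ge\frac{(L/\xi_\beta)^{1/2}}{D_L(\beta)}.\tag{5}$$

*(c) For large $L$, the crossover value $\beta^*(L)=\sup\{\beta:\Pr(I_c\ge2\tau^*)\ge\frac12\}$ satisfies*

$$\exp\big(-C\sqrt{\ell\ln\ell}\,\big)\le\beta^*(L)\,w(L)\le C\ell.\tag{6}$$

In $\mathcal I_L$, the variable $\ln\beta$ ranges over an interval of length of order $\ell$. By (4), for fixed $\alpha>0$ the loss $D_L$ exceeds $L^\alpha$ only on a subset of length $O(\ln\ell)$.

*Proof of (a).* Let $e$ be the bond with label $u^*$. Let $u'<u^*$ be the lowest level at which $e$, together with the bonds of label at most $u'$, contains a cut. Then $I_c\le\tau^*+L^2\exp(\beta u')$, so it suffices to show that $\Pr(u^*-u'\le\Delta)\to0$.

We have $u'=u_f$ for some bond $f$. If $e$ and $f$ are both deleted from $\omega_{-u'}$, both are pivotal for the existence of a cut. Let $N_v$ be the number of pivotal bonds in $\omega_{-v}$. Summing over $e,f$ and integrating over their labels gives, by (ii),

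$$\Pr\big(u^*-u'\le\Delta,\ |u^*|\le Kw(L)\big)\le C\Delta\int_{|v|\le(K+1)w(L)}\mathbb E N_v^2\,dv\le\frac{C_K\Delta}{w(L)}\to0.$$

Now let $K\to\infty$. ∎

The proof of (b) is an energy balance. To burn a bond of threshold near one at a low load, a large share of the current must pass through that bond, which dissipates much energy nearby. This has to happen at many places, and the resistance of the sample limits the total. Charging deleted bonds to the growth of the resistance is an idea from the maximum-flow algorithm of Christiano *et al.* [13].

The balance requires comparing local and global resistances near the percolation threshold. Resistance scaling has been established at criticality on the triangular lattice [14], but we need the near-critical square lattice. The next three lemmas give a comparison without assuming any exponent.

We use extremal length [15]. Fix a configuration $\omega$. For a family $\Gamma$ of paths, let $\mu(\Gamma)$ be the minimum of $\sum_e\sigma(e)^2$ over weights $\sigma\ge0$ that give length at least $1$ to every path of $\Gamma$ lying in $\omega$. For a family of dual paths, let $\mu^*(\Gamma)$ be the same minimum over weights supported on $\omega$ that give length at least $1$ to every member. It is infinite if no such weights exist. Thus $\mu$ increases with $\omega$ and $\mu^*$ decreases.

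If a rectangle has resistance $R$ between bottom and top, its vertical crossings have $\mu=1/R$ and its horizontal dual crossings have $\mu^*=R$. Two further rules will be used.

- *Covering.* If every relevant path of $\Gamma$ contains a member of some $\Gamma_i$, then $\mu(\Gamma)\le\sum_i\mu(\Gamma_i)$, and likewise for $\mu^*$. To see this, take the maximum of the optimal weights.
- *Gluing.* Suppose that the union of any paths chosen one from each of $\Gamma_1,\dots,\Gamma_j$ contains a member of $\Gamma$. Then $\mu(\Gamma)\ge j^{-2}\min_i\mu(\Gamma_i)$. Indeed, under the optimal weight for $\Gamma$, each $\Gamma_i$ has a path in $\omega$ of length at most $\sqrt{\mu(\Gamma)/\mu(\Gamma_i)}$.

We write $\mu_\varepsilon(n)$ and $\mu^*_\varepsilon(n)$ for the values of the crossings of $A(0,n)$ in $\omega_\varepsilon$. Below, $n$ is large and even.

**Lemma 1.** *For a sufficiently small constant $q>0$ and every integer $m\ge5$, the bound $\Pr(\mu_\varepsilon(n)>\kappa)\le q$ implies*

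$$\Pr\big(\mu_\varepsilon(mn)>Cm^2\kappa\big)\le C\exp(-m).$$

*The same holds for $\mu^*$.*

*Proof.* Call $z\in n\mathbb Z^2$ bad if the value for $A(z,n)$ exceeds $\kappa$. A crossing of $A(0,mn)$ crosses the annuli around a self-avoiding chain of $m$ such points, with nearest-neighbor or diagonal steps. At least $m/16$ of these annuli share no bonds. Hence an entirely bad chain exists with probability at most $Cm^28^mq^{m/16}\le C\exp(-m)$. If there is none, apply the covering rule to the $O(m^2)$ good annuli. ∎

We fix $q$, taking it also below a uniform lower bound on the critical crossing probability of $A(0,n)$. Let $Q=[0,10n]\times[0,40n]$, and let $R_\varepsilon(Q)$ be its vertical resistance in $\omega_\varepsilon$. The next lemma is a Russo–Seymour–Welsh estimate for resistances. Ref. [16] has an estimate of this kind for a different network.

**Lemma 2.** *There is $q'>0$ such that, for $0\le\varepsilon\le w(n)$, the bound $\Pr(\mu_\varepsilon(n)\ge\kappa)\ge q$ implies $\Pr(R_\varepsilon(Q)\le C/\kappa)\ge q'$.*

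*Proof.* By (ii) and the BK inequality, there is a constant $k$ such that, with probability at least $1-q/2$, the box $[-2n,2n]^2$ does not contain $k$ bond-disjoint paths of $\omega_\varepsilon$ of diameter at least $n/4$. We show that, on this event, every crossing of the annulus crosses some elongated rectangle lengthwise.

Take a self-avoiding crossing, of Euclidean diameter $d\in[n,6n]$. Let $\gamma_0$ be its portion between two points at distance $d$, and let $v_0$ be the direction joining them. Let $v_j$ be $v_0$ rotated by $j$ right angles. Define $\gamma_{j+1}$ as the portion of $\gamma_j$ between two points with extreme projections on $v_{j+1}$. If $d_j$ is the extent of $\gamma_j$ along $v_j$, then $\gamma_j$ crosses a rectangle of length $d_j$ and width $d_{j+1}$.

Suppose that $d_{j+1}\ge d_j-d/(20k)$ for all $j<k$. Then $d_j\ge0.95d$ for $j\le k$. The end-to-end vector of $\gamma_{j+1}$ has length at most $d$, so its component along $v_j$ is at most $0.32d$. That of $\gamma_j$ is at least $0.95d$. One of the two pieces discarded in passing from $\gamma_j$ to $\gamma_{j+1}$ therefore has diameter above $n/4$. This gives $k$ disjoint long paths, which we have excluded.

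At the first $j$ where the inequality fails, the length exceeds the width by at least $n/(20k)$. After slightly shortening and widening the rectangle, we may take it from a deterministic list of bounded size. Each member of the list is centered at a site, has length at most $6n$, and is longer than it is wide by at least $n/(40k)$.

For $P$ in the list, let $\Gamma(P)$ consist of the lattice paths within distance $2$ of $P$ that contain a lengthwise crossing of it. By the covering rule, some fixed $P$ satisfies $\mu(\Gamma(P))\ge c\kappa$ with probability at least $cq$.

Place copies of $P$ and of its right-angle rotation alternately, centered at sites on the line $x=5n$, from height $-5n$ to $45n$. Use spacings between $n/(200k)$ and $n/(100k)$, so that the number of copies is bounded. Consecutive copies form a cross, so their lengthwise crossings meet. The union of all these crossings contains a vertical crossing of $Q$. Since the copies are images of $P$ under lattice symmetries, Harris' inequality and the gluing rule finish the proof. ∎

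A small increase of density turns this positive probability into a high one.

**Lemma 3.** *There are constants $0<a<1<b$ such that, for every large power of two $n$, the bound $\Pr(\mu_{aw(n)}(n)\ge\kappa)\ge q$ implies*

$$\Pr\big(\mu^*_{bw(n)}(10n)>C/\kappa\big)\le q.$$

*Proof.* Write $\omega=\omega_{aw(n)}$ and $\omega'=\omega_{bw(n)}$. Let $E$ be the event, of probability at least $q'$, that Lemma 2 provides for $\omega$. Choose an integer $k$ with $(q'/4)^{1/k}\ge1-q/4$, and put $h=1/(2k)$. We claim that $a$ and $b$ can be chosen so that, with probability at least $1-q'/4$, every bond $e$ satisfies

$$\Pr(e\text{ lies on a vertical crossing of }Q\text{ in }\omega\mid\omega')\le hq'/2.\tag{7}$$

Cover $Q$ by boxes of radius $r=2^{-g}n$. Surround each box by the $g$ annuli of inner radii $r,2r,\dots,n/2$. An annulus contains a dual circuit if four rectangles of aspect ratio $4$ have lengthwise dual crossings. The total number of these rectangles depends only on $g$.

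Consider the conditional probability, given $\omega'$, of one such dual crossing in $\omega_0$. As in Ref. [17], its variance is the covariance of the crossing events in two conditionally independent copies of $\omega_0$. These copies differ by resampling with probability $2bw(n)/(\frac12+bw(n))$. By (i) and (iv), the variance is arbitrarily small for large $b$ and all sufficiently large $n$. By (ii), replacing $\omega_0$ by $\omega$ changes the conditional probability by at most $Ca$ in mean.

Hence, for any $g$, we can choose $a,b$ so that all these conditional probabilities exceed a constant $c_0$ independent of $g$, with probability at least $1-q'/4$. Given $\omega'$, the bonds of $\omega$ are still independent. By Harris' inequality, the left side of (7) is then at most $(1-c_0^4)^g$. Taking $g$ large proves the claim.

With probability at least $q'/2$ we have $\Pr(E\mid\omega')\ge q'/2$. With probability at least $q'/4$, this holds together with (7). In that case, average the unit current of $\omega$ in $Q$ over the conditional law given $\omega'$ and $E$. The result is a unit flow on $\omega'$. Its energy is at most $C/\kappa$ by convexity, and by (7) it carries at most $h$ in each bond.

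By planarity, this flow is given by the differences across bonds of a function $\psi$ on the dual sites, equal to $0$ on the left side and $1$ on the right. Truncate $\psi$ to each interval $[2jh,(2j+1)h]$, for $0\le j<k$. This gives $k$ flows of intensity $h$ and energy at most $C/\kappa$. They share no bond, because $\psi$ never jumps by more than $h$.

The increasing event $R_{bw(n)}(Q)\le C/(h^2\kappa)$ thus occurs $k$ times disjointly with probability at least $q'/4$. By the BK inequality, its probability is at least $(q'/4)^{1/k}\ge1-q/4$. Finally, every dual crossing of $A(0,10n)$ crosses one of four copies of $Q$ in the short direction. The covering rule completes the proof. ∎

To apply these lemmas, let $\kappa(n)$ be the least $\kappa$ with $\Pr(\mu_{aw(n)}(n)>\kappa)\le q$. The hypotheses of both Lemma 1 and Lemma 3 then hold with $\kappa=\kappa(n)$. The annulus has $12n^2$ bonds and each crossing uses at least $n$ of them, so $1/(12n^2)\le\kappa(n)\le12$.

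Fix large powers of two $m_0$ and $n_0$, and set $n_i=m_0^in_0$. By (i) and Lemma 1, we may assume $w(n_{i+1})\le w(n_i)/2$ and $\kappa(n_{i+1})\le C_0\kappa(n_i)$, with $C_0\ge1$. Consequently

$$\rho_i=C_0^{\,i}/\kappa(n_i)\ \text{ is nondecreasing, and }\ c\le\rho_i\le L^C\ \text{ for } n_i\le L.\tag{8}$$

*Proof of (b).* Let $i$ be the smallest index with $bw(n_i)\le1/\beta$, and $i'$ the largest with $aw(n_{i'})\ge3\ell/\beta$. Then $n_i\le C\xi_\beta$ and $0<i-i'\le C\ln\ell$. Put $m=\lceil4\ell\rceil$ and $s=10mn_i$. By Lemmas 1 and 3 and monotonicity, with probability at least $1-C/L$, all sites $z$ of the sample satisfy

$$\mu\big(A(z,mn_{i'})\big)\le C\ell^2\kappa(n_{i'})\quad\text{in }\omega_{3\ell/\beta},\tag{9}$$

$$\mu^*\big(A(z,s)\big)\le C\ell^2/\kappa(n_i)\quad\text{in }\omega_{1/\beta}.\tag{10}$$

By (iii), we may also assume $u^*\le1/\beta$, so that $\tau^*<3$. The rest of the argument is deterministic.

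We first bound the resistance of the damaged sample. Take $H=\lfloor L/2s\rfloor$ adjacent vertical strips of width $2s$. A dual path across a strip crosses one of at most $L/s+1$ annuli of the form (10). Each strip therefore has resistance at most $C\ell^2L/(s\kappa(n_i))$ in $\omega_{1/\beta}$.

In particular, every strip must lose a bond of $\omega_{1/\beta}$ before the sample fails. Let $t_1<\dots<t_k$, with $k=\lfloor H/2\rfloor$, be the first $k$ times at which a new strip does so, and let $e_j$ be the bond that burns at time $t_j$. At time $t_k$, at least half the strips retain all their bonds of $\omega_{1/\beta}$. Using them in parallel gives

$$\sum_f\theta_{t_k}(f)^2\le C\ell^2/\kappa(n_i).\tag{11}$$

We next bound from below the energy near $e_j$ at time $t=t_j$. By (1), $|\theta_t(e_j)|\ge\exp(-1)/I_t$. The bonds outside $\omega_{3\ell/\beta}$ have thresholds at most $L^{-3}$, so their values of $|\theta_t|$ sum to at most $1/(LI_t)$. With probability at least $1/(4I_c)$, the random path in (2) therefore contains $e_j$ and stays in $\omega_{3\ell/\beta}$.

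Such a path crosses the annulus $A_j$ of the form (9) centered at an endpoint of $e_j$. The optimal weight for $A_j$ thus satisfies $\sum_f\sigma(f)|\theta_t(f)|\ge1/(4I_c)$. The Cauchy–Schwarz inequality gives

$$\sum_{f\in A_j}\theta_{t_j}(f)^2\ge\frac{c}{\ell^2\kappa(n_{i'})\,I_c^2}.\tag{12}$$

These energies occur at different times, but they can be summed. For $t\le t'$, the difference $\theta_{t'}-\theta_t$ is a flow of zero intensity on the network at time $t$, where $\theta_t$ is a potential gradient. Hence $\langle\theta_t,\theta_{t'}\rangle=\|\theta_t\|^2$. It follows that the increments $\theta_{t_1},\ \theta_{t_2}-\theta_{t_1},\dots$ are mutually orthogonal.

Each $\theta_{t_j}$ is a sum of dyadic blocks of increments, with at most one block of each length. The squared norms of the blocks of a given length sum to at most $\|\theta_{t_k}\|^2$. Applying Cauchy–Schwarz at each bond yields the Rademacher–Menshov inequality [18],

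$$\sum_f\max_{j\le k}\theta_{t_j}(f)^2\le(1+\log_2k)^2\sum_f\theta_{t_k}(f)^2.\tag{13}$$

The $e_j$ lie in different strips, so no bond belongs to more than three of the $A_j$. Summing (12) over $j$ and using (11) and (13), we obtain

$$\frac{ck}{\ell^2\kappa(n_{i'})I_c^2}\le\frac{C\ell^4}{\kappa(n_i)}.$$

Now $k\ge cL/(\ell\xi_\beta)$ and $\kappa(n_{i'})/\kappa(n_i)\le\rho_i/\rho_{i'}$. This proves (5) with

$$D_L(\beta)=C\ell^{7/2}\,(\rho_i/\rho_{i'})^{1/2}.$$

There are $O(\ell)$ values of $i$, and each corresponds to an interval of $\ln\beta$ of bounded length. Since $i-i'\le C\ln\ell$, each nonnegative increment $\ln(\rho_j/\rho_{j-1})$ contributes to $\ln D_L$ for at most $C\ln\ell$ values of $i$. By (8), these increments sum to at most $C\ell$. This proves (4). ∎

*Proof of (c).* The upper bound follows from (a). Otherwise, a sequence with $\beta w(L)/\ell\to\infty$ would have $\Pr(I_c\ge2\tau^*)\ge\frac12$.

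For the lower bound, put $x=C_1\sqrt{\ell\ln\ell}$ and consider the range $-2x\le\ln(\beta w(L))\le-x$. By (i), it lies in $\mathcal I_L$, and $L/\xi_\beta\ge c\exp(cx)$ throughout. By (4), it contains a $\beta$ with $\ln D_L(\beta)\le C\ell\ln\ell/x$. If $C_1$ is large, the right side of (5) tends to infinity at this $\beta$. ∎

In summary, percolation determines the strength of a fuse network down to $\beta^*=L^{o(1)}/w(L)$, and no further. Above the crossover, one bond carries almost all the current at peak load, and the largest fracture has a smaller dimension than the percolation cluster. Below it, at least $I_c/\tau^*$ bonds of the optimal cut share the peak load. Writing $w(L)=L^{-1/\nu+o(1)}$ gives

$$\eta=1/\nu,$$

so the crossover needs no new exponent. The value $\nu=4/3$, proved for site percolation on the triangular lattice [19] and generally accepted for the square lattice, gives $\eta=3/4$. Only this numerical value relies on universality. It lies below the estimate of Ref. [4] and within the error bar of Ref. [5].

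Ref. [4] located the crossover through the fracture masses, whereas we use the strength. The two definitions agree if a single length controls the crossover, as assumed there. We have not proved that the masses grow linearly below $\beta^*$, nor computed the fractal dimensions themselves. The exponent $1/2$ in (5) is only a lower bound, and our argument does not exclude a vanishing fraction of values of $\ln\beta$ at which $D_L$ is large.

**References**

[1] L. de Arcangelis, S. Redner, and H. J. Herrmann, J. Physique Lett. **46**, L585 (1985).

[2] M. J. Alava, P. K. V. V. Nukala, and S. Zapperi, Adv. Phys. **55**, 349 (2006).

[3] S. Roux, A. Hansen, H. Herrmann, and E. Guyon, J. Stat. Phys. **52**, 237 (1988).

[4] A. A. Moreira, C. L. N. Oliveira, A. Hansen, N. A. M. Araújo, H. J. Herrmann, and J. S. Andrade Jr., arXiv:1206.1233 (2012).

[5] A. Shekhawat, S. Zapperi, and J. P. Sethna, Phys. Rev. Lett. **110**, 185505 (2013).

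[6] M. Porto, N. Schwartz, S. Havlin, and A. Bunde, Phys. Rev. E **60**, R2448 (1999); S. V. Buldyrev, S. Havlin, and H. E. Stanley, Phys. Rev. E **73**, 036128 (2006).

[7] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999); J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).

[8] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[9] P. Nolin, Electron. J. Probab. **13**, 1562 (2008); H. Duminil-Copin, I. Manolescu, and V. Tassion, arXiv:2111.14414.

[10] C. Garban, G. Pete, and O. Schramm, Acta Math. **205**, 19 (2010).

[11] C. Borgs, J. T. Chayes, H. Kesten, and J. Spencer, Commun. Math. Phys. **224**, 153 (2001).

[12] D. Wilkinson and J. F. Willemsen, J. Phys. A **16**, 3365 (1983); A. P. Sheppard, M. A. Knackstedt, W. V. Pinczewski, and M. Sahimi, J. Phys. A **32**, L521 (1999).

[13] P. Christiano, J. A. Kelner, A. Mądry, D. A. Spielman, and S.-H. Teng, in *Proc. 43rd ACM Symposium on Theory of Computing* (2011), p. 273.

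[14] I. Đanković, M. Markering, J. Miller, and Y. Yuan, arXiv:2604.14122.

[15] R. J. Duffin, J. Math. Anal. Appl. **5**, 200 (1962).

[16] M. Biskup, J. Ding, and S. Goswami, Commun. Math. Phys. **373**, 45 (2020).

[17] I. Benjamini, G. Kalai, and O. Schramm, Publ. Math. IHÉS **90**, 5 (1999).

[18] H. Rademacher, Math. Ann. **87**, 112 (1922); D. Menchoff, Fund. Math. **4**, 82 (1923).

[19] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).
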